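# A short proof of the asymptotic expansions at isolated singularities of the Yamabe and σₖ-Yamabe equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Q. Han, X. Li and Y. Li proved that solutions of the σₖ-Yamabe equation, $1\le k<n$, have expansions to every order at a nonremovable isolated singularity. We give one short proof for all these $k$. After the perturbation is divided by a natural weight, the equation is uniformly elliptic and the expansion follows from a single induction. For $k>n/2$, two explicit barriers provide the starting estimate.

## 1. Introduction

Let $n\ge3$ and $1\le k<n$. On $B_1\setminus\{0\}\subset\mathbb R^n$ put $r=|x|=e^{-t}$ and $\theta=x/r$. Write a conformal metric as
$$g=U^{-2}|dx|^2=e^{-2w}g_0,\qquad g_0=dt^2+d\theta^2,\qquad U=e^{w-t}.$$
Its Schouten tensor is $A_{g_0}+\nabla_0^2w+dw\otimes dw-\frac12|dw|^2g_0$, where $\nabla_0$ is the connection of $g_0$. In the $g_0$-orthonormal frame $D_i=r\,\partial/\partial x_i$, this tensor has the matrix
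$$\Lambda(w)=\frac{r^2}{U}\mathcal M(U),\qquad \mathcal M(U)=\nabla^2U-\frac{|\nabla U|^2}{2U}I .$$
Let $\Gamma_k$ be the cone of symmetric matrices with $\sigma_1,\dots,\sigma_k>0$. The σₖ-Yamabe equation is
$$\sigma_k(\Lambda(w))=c_ke^{-2kw},\qquad \Lambda(w)\in\Gamma_k,\qquad c_k=2^{-k}\tbinom nk. \tag{1}$$
For $k=1$ it is the Yamabe equation for $v=e^{-(n-2)w/2}$. The singularity is *removable* if $U$ extends to a smooth positive function on $B_1$. A *radial solution* is a solution $\xi(t)$ of (1) on all of $\mathbb R$.

### Known results

Caffarelli, Gidas and Spruck [CGS] for $k=1$ (see also [KMPS]), and Z.-C. Han, Y.Y. Li and Teixeira [HLT] for $k\ge2$, proved that every solution satisfies
$$|w-\xi_0|\le Ce^{-\alpha t}\qquad(t\ge1) \tag{2}$$
for some radial solution $\xi_0$ and some $\alpha>0$. The next term was found by Korevaar, Mazzeo, Pacard and Schoen [KMPS] for $k=1$, and in [HLT] for $2\le k\le n/2$. The following statement combines Theorems 1.1, 1.2 and 1.3 of Q. Han, X. Li and Y. Li [HLL].

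**Theorem 1.** *Let $w$ be a smooth solution of (1) on $\mathbb R_+\times\mathbb S^{n-1}$ with a nonremovable singularity, and let $\xi_0$ be as in (2). There are a radial solution $\xi$, equal to $\xi_0$ if $k\le n/2$, numbers $1=\mu_1<\mu_2<\cdots\to\infty$, and bounded smooth functions $c_{ij}$ such that, for all $m\ge1$ and $t\ge1$,*
$$\Big|w-\xi-\sum_{i=1}^m\sum_{j=0}^{i-1}c_{ij}(t,\theta)\,t^je^{-\mu_it}\Big|\le C_m\,t^me^{-\mu_{m+1}t}. \tag{3}$$
*Moreover:*

*(a) Each $c_{ij}$ is a finite combination of spherical harmonics. The coefficients are periodic in $t$, with the period of $\xi$, if $k<n/2$ and $\xi$ is nonconstant. Otherwise they are constant. The sequence $(\mu_i)$ depends only on $n,k,\xi$, and only on $n,k$ if $k>n/2$.*

*(b) There is a spherical harmonic $Y$ of degree one such that, for every $\gamma<\mu_2$,*
$$w=\xi+e^{-t}(1+\xi')Y(\theta)+O(e^{-\gamma t}).$$

*(c) If $k=1$, then $v-e^{-(n-2)\xi/2}$ has an expansion of the same form, with the same $\mu_i$.*

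As in the proofs in [HLL], estimates are for $t\ge1$ and constants may depend on $w$. For $k>n/2$, condition (2) fixes only one of the two parameters of a radial solution. The other must be chosen correctly, both here and in [HLL].

To my knowledge, [HLL] contains the only previous proof for $k\ge2$. For $k=1$, Han, Hung and Wu [HHW] recently gave another proof. They also showed that in that case the series converges and contains no powers of $t$. Those refinements are not reproved here.

### What is new

The contribution is the proof, which simplifies that of [HLL] in three ways.

1. For $k>n/2$, the starting estimate comes from two barriers (Lemma 4). This replaces the Pohozaev identity, the expansion of the Newton tensor, and the approximate first integral for the spherical mean.
2. For the unknown $\psi=2(w-\xi)/(1-\xi'^2)$, all cases become one equation, (10), which is uniformly elliptic near $\psi=0$ and has bounded coefficients. There are no growing factors $(1-\xi'^2)^{1-l}$ to compensate.
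3. The expansion is one induction in an algebra preserved by the $D_i$. It needs no identities for Hessians of spherical harmonics ([HLL, Appendix B]) and no separate treatment of resonances. The first-order expansions of [KMPS], [HLT] and [HLL] are consequences rather than inputs.

Several ingredients are familiar. Comparison with $r^{2-n/k}$ is used in [Li, LN]. The concavity of $\mathcal M$ and the use of second differences are standard. Shi and Zhang [SZ] apply Savin's theorem at the $k$-Hessian fundamental solution in a different problem. The mode-by-mode linear analysis follows [KMPS, HLT, HLL], and the induction is of the kind used to prove polyhomogeneity, as in [M].

### Results we quote

We use Schauder and Evans–Krylov regularity [CC], Floquet's theorem, and the following standard facts [CNS]. The cone $\Gamma_k$ is open and convex, and $\overline\Gamma_k$ contains the nonnegative matrices. On $\Gamma_k$, the function $\Phi=(\sigma_k/c_k)^{1/k}$ is concave and elliptic. If $N\in\Gamma_k$ and $N'\in\overline\Gamma_k$, then $N+N'\in\Gamma_k$ and $\Phi(N+N')\ge\Phi(N)$.

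We also use three published results.

**(R) Radial solutions** ([CHY], restated in [HLT, Theorem C]; classical for $k=1$). A radial solution has $|\xi'|<1$, and
$$h=e^{(2k-n)\xi}(1-\xi'^2)^k-e^{-n\xi}$$
is a nonnegative constant. If $h=0$, then $\xi=\log\cosh(t-t_0)$. If $h>0$ and $k<n/2$, then $\xi$ is periodic, possibly constant.

**(L) Asymptotic symmetry** ([Li, Theorem 1.3]). A solution of (1) satisfies $|U(x)/U(y)-1|\le Cr$ for $|x|=|y|=r\le\frac12$.

**(S) Small perturbations** ([S, Theorem 1.1]). Let $F(N,q,z,y)$ be continuous and nondecreasing in the symmetric matrix $N$, with $F(0,0,0,y)=0$ for $y\in B_1$. Suppose that on $\{|N|,|q|,|z|\le\delta_0\}$ it is uniformly elliptic and bounded in $C^2$. Then every solution of $F(\nabla^2u,\nabla u,u,y)=0$ in $B_1$ with $|u|\le\delta_1$ satisfies $\|u\|_{C^{2,1/2}(B_{1/2})}\le C$. Here $\delta_1>0$ and $C$ depend only on $n$, $\delta_0$ and the assumed bounds.

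Results (R) and (L) are also used in [HLL]. The general regularity theorem (S) takes the place of the derivative estimates that [HLL] quotes from [HLT]. No result of [HLL] is used.

## 2. Radial solutions

Throughout, put
$$\rho=\max\{0,\,2-n/k\}\in[0,1).$$
We will use the identity
$$\sigma_j(\ell,1,\dots,1)=\tbinom{n-1}{j-1}\big(\ell-1+\tfrac nj\big). \tag{4}$$

Let $\xi$ be a radial solution with $h>0$. Then $\xi'^2+V(\xi)=1$, where $V(\xi)=(he^{(n-2k)\xi}+e^{-2k\xi})^{1/k}$. Set
$$p=\xi',\qquad \varepsilon=\tfrac12(1-p^2),\qquad \kappa=\frac1{1+he^{n\xi}},\qquad \ell=1-\tfrac nk(1-\kappa).$$
Thus $|p|<1$, $0<\kappa<1$ and $e^{-2k\xi}=(2\varepsilon)^k\kappa$.

The matrix $\Lambda(\xi)$ has eigenvalue $\xi''-\varepsilon$ in the direction $\theta$, and eigenvalue $\varepsilon$ on $\theta^\perp$. By (4), equation (1) says that $\xi''=\varepsilon(1+\ell)=-\frac12V'(\xi)$. Hence $\Lambda(\xi)=\varepsilon\,(I+(\ell-1)\theta\otimes\theta)$, and
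$$p'=\varepsilon(1+\ell),\qquad \kappa'=-np\kappa(1-\kappa),\qquad \varepsilon'/\varepsilon=-p(1+\ell). \tag{5}$$
All three right-hand sides are polynomials in $p,\kappa$. Conversely, for any $h>0$, a solution of $\xi''=-\frac12V'(\xi)$ with $\xi'^2+V(\xi)=1$ exists for all $t$ and solves (1).

**Lemma 2.** *Let $k\ge n/2$ and $h>0$. Then $\xi'\to\beta>0$ as $t\to\infty$, with $\beta=1$ if $k>n/2$. Put*
$$X=e^{-n\beta t}\ \text{ if }k=n/2,\qquad X=(e^{-\rho t},e^{-nt})\ \text{ if }k>n/2 .$$
*For large $t$, the functions $p$, $\kappa$ and $e^{\rho t}\varepsilon$ are convergent power series in $X$. Their constant terms are $\beta$, $0$ and a positive number, respectively. If $k>n/2$, then*
$$e^{\xi-t}=A_0+A_1r^\rho+O(r^{2\rho})$$
*with $A_0,A_1>0$, and every such pair arises from a radial solution.*

*Proof.* Here $V=e^{-\rho\xi}(h+e^{-n\xi})^{1/k}$ and $V'<0$, so $\xi$ is strictly convex. It is bounded below because $V(\xi)\le1$, and it has no finite limit because $V'\ne0$. Hence $\xi\to\infty$ and $\xi'\uparrow\beta=(1-V(\infty))^{1/2}>0$.

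Integrating $\beta\,dt/d\xi=\beta(1-V)^{-1/2}$ term by term gives
$$\beta t+a_0=\xi+K(e^{-\rho\xi},e^{-n\xi}).$$
Here $K$ is analytic near $0$, $K(0)=0$, and the first variable is absent if $\rho=0$. For $\zeta=\xi-\beta t$ this reads
$$\zeta+K(e^{-\rho t}e^{-\rho\zeta},e^{-n\beta t}e^{-n\zeta})=a_0 .$$
By the implicit function theorem, $\zeta$ is analytic in $X$. The claims about $p$, $\kappa$ and $\varepsilon=V/2$ follow.

If $\rho>0$, the leading term of $K$ is $-h^{1/k}e^{-\rho\xi}/(2\rho)$. So $A_0=e^{a_0}$ and $A_1=h^{1/k}A_0^{1-\rho}/(2\rho)$. Any $h>0$ is allowed, and translation in $t$ makes $a_0$ arbitrary. ∎

## 3. The choice of ξ

In terms of $U$, equation (1) is
$$\Phi(\mathcal M(U))=1/U. \tag{6}$$
Since $\nabla^2U\ge\mathcal M(U)$, we have $\nabla^2U\in\Gamma_k$, and in particular $\Delta U>0$. The eigenvalues of $\nabla^2r^s$ are $sr^{s-2}(s-1,1,\dots,1)$. So (4) gives
$$\nabla^2r^s\in\Gamma_k\ \text{ for }s>\rho,\qquad \nabla^2r^\rho\in\partial\Gamma_k . \tag{7}$$

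The first lemma serves only to exclude the case $h=0$.

**Lemma 3.** *If $U=A_0+O(r^\gamma)$ with $A_0>0$ and $\gamma>\rho$, then the singularity is removable.*

*Proof.* Call $Z>0$ a subsolution if $\mathcal M(Z)\in\Gamma_k$ and $\Phi(\mathcal M(Z))\ge1/Z$. The functions $|q|^2/Z$ and $1/Z$ are convex in $(Z,q)$, and $\Phi$ is concave. So a convex combination of subsolutions is a subsolution, and it is strict if a strict one has positive weight. By ellipticity, a strict subsolution cannot touch $U$ from below at a point near which both are smooth.

Fix $s$ with $\rho<s<\min\{\gamma,1\}$, and let $G=A_0/2+r^s$. Then $\mathcal M(G)=\nabla^2r^s+O(r^{2s-2})$. By (7), for small $R$ the function $G$ is a strict subsolution in $B_{2R}\setminus\{0\}$, and $\sup_{B_{2R}}G\le\inf_{B_{2R}}U-A_0/4$.

For $0<|z|<R/2$ define, on $\overline B_R$,
$$W(x)=\frac{U(x+z)+U(x-z)}2,\qquad \widetilde G(x)=\frac{G(x)+G(x+z)+G(x-z)}3,$$
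and let
$$\tau=\max_{\overline B_R}\frac{W-U}{W-\widetilde G}<1 .$$
Suppose $\tau>0$. Then $Z=(1-\tau)W+\tau\widetilde G$ touches $U$ from below at a point $x_0$ where this maximum is attained. Near each $x_1\in\{0,z,-z\}$,
$$Z-U=\text{const}+\tfrac\tau3|x-x_1|^s+o(|x-x_1|^s),$$
so $x_0\ne x_1$. Away from these three points $Z$ is a strict subsolution. Hence $x_0\in\partial B_R$, where $W-U\le C|z|^2$.

In all cases, therefore, $\tau\le C|z|^2$, and so $W-U\le C|z|^2$ in $B_R$. Letting $z\to0$ gives $\nabla^2U\le CI$ in $B_R\setminus\{0\}$. Since $\Delta U>0$, the Hessian is bounded and $U\in C^{1,1}(B_R)$.

By (6), $\mathcal M(U)$ now stays in a compact subset of $\Gamma_k$. Replace $\Phi$ by the infimum of its tangent planes over that set. Then (6) is a concave, uniformly elliptic equation for $\nabla^2U$, whose data $|\nabla U|^2/(2U)$ and $1/U$ are Lipschitz. It holds almost everywhere, hence in the viscosity sense. Evans–Krylov and Schauder regularity [CC, Chapters 6 and 8] show that $U$ is smooth. ∎

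**Lemma 4.** *Let $k>n/2$ and $\rho<s<\min\{1,2\rho\}$. If $U\to A_0>0$ at the origin, then $U=A_0+A_1r^\rho+O(r^s)$ for some $A_1\ge0$.*

*Proof.* Let $q^+(R)$ and $q^-(R)$ be the maximum and minimum of $q=(U-A_0)/r^\rho$ on $\partial B_R$. Since $U$ is bounded near $0$, it is subharmonic across the origin, so $q^+\ge0$. By (L),
$$q^+(R)-q^-(R)\le CR^{1-\rho}.$$

*Upper barrier.* For $A\ge0$, the function $U-Ar^\rho$ has no local maximum away from $0$. At such a point we would have $A\nabla^2r^\rho\ge\nabla^2U\in\Gamma_k$, contrary to (7). Taking $A=q^+(R)$ gives $U\le A_0+Ar^\rho$ in $B_R$, because this holds on $\partial B_R\cup\{0\}$. So $q^+$ is nondecreasing. Put $A_1=\lim_{R\to0}q^+(R)\ge0$.

*Lower barrier.* Let $0\le A\le q^+(1/2)$. At a local minimum of $U-Ar^\rho-r^s$ in $B_{1/2}\setminus\{0\}$ we have $|\nabla U|\le Cr^{\rho-1}$, and hence
$$\mathcal M(U)\ge A\nabla^2r^\rho+\big(\nabla^2r^s-Cr^{2\rho-2}I\big).$$
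Since $s<2\rho$, (7) gives $\Phi(\mathcal M(U))\ge cr^{s-2}$ for small $r$, with $c>0$. This contradicts (6) for small $r$. So there is no such minimum in $B_{R_0}\setminus\{0\}$, for some $R_0$ independent of $A$.

Now let $R<R_0$ and $A=q^-(R)-R^{s-\rho}$. If $A\ge0$, then $U\ge A_0+Ar^\rho+r^s$ on $\partial B_R\cup\{0\}$, hence in $B_R$, and so $A_1\ge A$. If $A<0$, the inequality $A_1\ge A$ is trivial. Therefore
$$q^-(R)-R^{s-\rho}\le A_1\le q^+(R)\le q^-(R)+CR^{1-\rho}.$$
It follows that $|q-A_1|\le CR^{s-\rho}$ on $\partial B_R$. ∎

**Corollary 5.** *Under the hypotheses of Theorem 1, there is a radial solution $\xi$ with $h>0$, equal to $\xi_0$ if $k\le n/2$, such that for some $\delta>0$*
$$\psi:=(w-\xi)/\varepsilon=O(e^{-\delta t}). \tag{8}$$

*Proof.* Let $k\le n/2$. If $\xi_0$ had $h=0$, then (2) and (R) would give $U=A_0+O(r^{\min\{\alpha,2\}})$ with $A_0>0$, which Lemma 3 excludes. So $h>0$. By (R) and Lemma 2, $\varepsilon$ has a positive lower bound on $t\ge1$, and (8) follows from (2).

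Let $k>n/2$. By (2), (R) and Lemma 2, $U$ has a positive limit at $0$. So Lemma 4 applies, and $A_1>0$ by Lemma 3. By Lemma 2, choose $\xi$ with the same $A_0$ and $A_1$. Then $w-\xi=O(r^s)$ with $s>\rho$, while $\varepsilon$ is comparable to $r^\rho$. ∎

## 4. A uniformly elliptic equation

Fix $\xi$ and $\psi$ as in Corollary 5. For any function $\varphi$,
$$\Lambda(\xi+\varphi)=\Lambda(\xi)+\nabla_0^2\varphi+p\,(dt\otimes d\varphi+d\varphi\otimes dt-\varphi_tg_0)+d\varphi\otimes d\varphi-\tfrac12|d\varphi|^2g_0 . \tag{9}$$
In the frame $D_i$ we have
$$D_it=-\theta_i,\qquad D_i\theta_j=\delta_{ij}-\theta_i\theta_j,\qquad \varphi_t=-\theta\cdot D\varphi,$$
$$(\nabla_0^2\varphi)_{ij}=D_iD_j\varphi+\theta_jD_i\varphi-(\theta\cdot D\varphi)\delta_{ij}.$$
Put $\varphi=\varepsilon\psi$. By (5), every term of (9) is divisible by $\varepsilon$. Thus
$$M:=\Lambda(w)/\varepsilon=\nabla_0^2\psi+M_0(\theta,p,\kappa,\psi,D\psi),$$
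where $M_0$ is a *polynomial*. Equation (1) becomes
$$\sigma_k(M)=\tbinom nk\,\kappa\,e^{-2k\varepsilon\psi},\qquad M\in\Gamma_k. \tag{10}$$

For $\psi\equiv0$, the matrix $M$ is $M_*=I+(\ell-1)\theta\otimes\theta$. The derivative of $\sigma_k$ at $M_*$ has eigenvalues $\binom{n-1}{k-1}(1,a,\dots,a)$, where
$$a=\frac{(k-1)\ell+n-k}{n-1}=\frac{n-k+n(k-1)\kappa}{k(n-1)}\ \ge\ \frac{n-k}{k(n-1)}>0. \tag{11}$$
Also $\sigma_j(M_*)>0$ for $j<k$, by (4). Both facts hold for all $\kappa$ in the *closed* interval $[0,1]$.

Let $\mathcal O_\gamma$ be the space of smooth functions on $[1,\infty)\times\mathbb S^{n-1}$ which, together with all their $g_0$-derivatives, are $O(e^{-st})$ for every $s<\gamma$. By interpolation on unit balls, a function whose derivatives of all orders are bounded lies in $\mathcal O_\gamma$ as soon as the function itself is $O(e^{-st})$ for every $s<\gamma$.

**Lemma 6.** $\psi\in\mathcal O_\delta$.

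*Proof.* For a symmetric matrix $N$ and $\eta>0$, let $H(N,\eta)$ be the unique $\tau$ such that $N-\tau I\in\Gamma_k$ and $\sigma_k(N-\tau I)=\eta$. The function $H$ is smooth and nondecreasing in $N$. Both $\psi$ and the zero function solve
$$H\big(M,\tbinom nk\kappa e^{-2k\varepsilon\psi}\big)=0. \tag{12}$$

Consider the compact set of pairs $(M_*,\binom nk\kappa)$ with $|\theta|=1$ and $0\le\kappa\le1$. By (11) and the implicit function theorem, near this set the equation $\sigma_k(N-\tau I)=\eta$ has a small root $\tau$ that is smooth in $(N,\eta)$ and uniformly elliptic in $N$. For $\eta>0$ this root equals $H$, because $\sigma_j(N-\tau I)>0$ for $j<k$.

By (5), all derivatives of $p$ and $\kappa$ are bounded. So (12) satisfies the hypotheses of (S), with uniform constants, in all $t$-translates of finitely many coordinate balls. Since $\psi\to0$, it is bounded in $C^{2,1/2}$, and hence tends to $0$ in $C^2$. Schauder estimates then bound all its derivatives. Now use (8) and interpolation. ∎

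## 5. The exponents

Linearize (10) at $\psi=0$ and divide by $\binom{n-1}{k-1}$. By (9) and (11), the result is $\psi\mapsto\varepsilon^{-1}\mathcal L(\varepsilon\psi)$, where
$$\mathcal L=\partial_t^2+a\Delta_\theta+b\,\partial_t+2n\kappa\varepsilon,\qquad b=\big(1-(n-1)a\big)p .$$
If $k<n/2$, let $L=\varepsilon^{-1}\mathcal L\varepsilon$. If $k\ge n/2$, let $L$ be the limit of this operator as $t\to\infty$. By Lemma 2, that limit is
$$L=\partial_t^2-\rho\,\partial_t+\frac{1-\rho}{n-1}\Delta_\theta. \tag{13}$$

In every case $L$ has $T$-periodic coefficients. Here $T$ is the period of $\xi$ if $k<n/2$ and $\xi$ is nonconstant, and otherwise $T>0$ is arbitrary. Let $L_d$ and $\mathcal L_d$ be the ordinary differential operators obtained by replacing $\Delta_\theta$ with $-\lambda_d$, where $\lambda_d=d(d+n-2)$.

**Lemma 7.** *Both Floquet multipliers of $L_0$ have modulus at least $1$. For $d\ge1$, one multiplier of $L_d$ exceeds $1$ and the other is $e^{-\nu_dT}$, where*
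$$\nu_1=1-\rho,\qquad \nu_d>\nu_1\ \text{ for }d\ge2,\qquad \nu_d\to\infty .$$

*Proof.* For $k\ge n/2$ this follows from (13), with $\nu_d$ the positive root of
$$\nu(\nu+\rho)=(1-\rho)\lambda_d/(n-1). \tag{14}$$

Let $k<n/2$. As $\varepsilon$ is positive and periodic, we may work with $\mathcal L_d$. The coefficient $b$ is $\xi'$ times a function of $\xi$, so it has mean zero. Hence the two multipliers have product $1$.

*Degree $0$.* Translation invariance gives $\mathcal L_0p=0$. So both multipliers equal $1$ if $\xi$ is nonconstant. If $\xi$ is constant, then $\mathcal L_0=\partial_t^2+2n\kappa\varepsilon$, and both have modulus $1$.

*Degree $1$.* Let $u=e^{-t}(1+p)>0$. Using $\mathcal L_0p=0$, (5) and (11), we get
$$e^t\mathcal L_1u=-2p'+2n\kappa\varepsilon+2\varepsilon\big(1-(n-1)a\big)=2\varepsilon(n\kappa-k\ell-n+k)=0 .$$
Thus $\nu_1=1$.

*Degree $d\ge2$.* The equation $\mathcal L_d(uz)=0$ reads
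$$z''+(b+2u'/u)z'=(\lambda_d-\lambda_1)a\,z .$$
Its coefficients are periodic, and the one on the right is positive. So if $z(0)\ge0\ge z'(0)$ and $z\not\equiv0$, then $z>0>z'$ on $(-\infty,0)$. The matrix of the map $(z,-z')(0)\mapsto(z,-z')(-T)$ therefore has positive entries, and hence a positive eigenvector. Its eigenvalue exceeds $1$, because $z(-T)>z(0)$. This gives a solution $uz=e^{-\nu_dt}f(t)$ with $f$ positive and periodic and $\nu_d>1$.

At a maximum of $f$, the equation yields $\nu_d^2-b\nu_d+2n\kappa\varepsilon\ge a\lambda_d$. Hence $\nu_d\to\infty$. ∎

Consequently, the only solution of $L_0y=0$ that tends to zero is $y=0$. For $d\ge1$, the solutions of $L_dy=0$ that tend to zero are the multiples of one function $y_d$, and $e^{\nu_dt}y_d$ is periodic.

## 6. The expansion

Let $\omega=0$ if $k<n/2$, $\omega=n\beta$ if $k=n/2$, and $\omega=\rho$ if $k>n/2$. Define
$$\{s_1<s_2<\cdots\}=\{m\omega+\nu_{d_1}+\dots+\nu_{d_l}:\ m\ge0,\ l\ge1,\ d_1,\dots,d_l\ge1\},$$
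where all indices are integers, and put $\mu_i=\rho+s_i$. By Lemma 7 this set has no finite accumulation point, and $\mu_1=1$. It depends only on $n,k,\xi$. For $k>n/2$ it depends only on $n,k$, by (14).

Let $\mathcal C$ be the algebra of polynomials in $\theta$ whose coefficients are smooth $T$-periodic functions of $t$. Equivalently, $\mathcal C$ consists of the finite combinations of spherical harmonics with such coefficients. Put
$$\mathcal P=\operatorname{span}\{c\,t^je^{-s_it}:c\in\mathcal C,\ 0\le j\le i-1\},$$
$$\mathcal P'=\operatorname{span}\{c\,t^je^{-s_it}:c\in\mathcal C,\ 0\le j\le i-2\}.$$
These are $\mathcal C$-modules with $\mathcal P'\subset\mathcal P$. With $X$ as in Lemma 2 (absent if $k<n/2$), we have
$$D_i\mathcal P\subset\mathcal P,\qquad \mathcal P\cdot\mathcal P\subset\mathcal P',\qquad X\mathcal P\subset\mathcal P'. \tag{15}$$

The first inclusion holds because $D_it$ and $D_i\theta_j$ are polynomials in $\theta$. For the second, the chain
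$$s_1<\dots<s_i<s_i+s_1<\dots<s_i+s_{i'}$$
shows that $s_i+s_{i'}=s_l$ with $l\ge i+i'$. For the third, multiplication by a component of $X$ turns $e^{-s_it}$ into $e^{-s_lt}$ with $l>i$. When $k>n/2$ this uses $n=n\rho+n\nu_1$.

**Lemma 8.** *Let $\gamma,\delta>0$. If $\psi\in\mathcal O_\delta$ and $L\psi\in\mathcal P'+\mathcal O_\gamma$, then $\psi\in\mathcal P+\mathcal O_\gamma$.*

*Proof.* Expand $\psi$ in an orthonormal basis of spherical harmonics. Let $y(t)Y(\theta)$ be a component of degree $d$.

*High degrees.* Choose $d_0$ so large that the $\mathcal P'$ part of $L\psi$ has no component of degree above $d_0$, and
$$L_de^{-st}\le-e^{-st}\qquad\text{for }d>d_0,\ 0\le s\le\gamma .$$
The case $s=0$ says that the zeroth-order coefficient of $L_d$ is negative.

Fix $s\in(0,\gamma)$ and $N\in\mathbb N$. For $d>d_0$, integration by parts on the sphere gives
$$|y(1)|+\sup_{t\ge1}e^{st}|L_dy|\le C_{s,N}\lambda_d^{-N}.$$
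Since $y\to0$, the maximum principle gives $|y|\le C'_{s,N}\lambda_d^{-N}e^{-st}$. The number of basis elements of degree $d$ and their sup norms grow polynomially in $d$. Taking $N$ large, we see that the components with $d>d_0$ sum to $O(e^{-st})$.

*Low degrees.* By Floquet's theorem, a periodic linear change of $(y,y')$ turns the equation for $y$ into a triangular system with constant coefficients. So we solve, in succession, two scalar equations $z'+\nu z=f$. By Lemma 7, we may take $\nu=\nu_d$ in one of them if $d\ge1$, and $\operatorname{Re}\nu\le0$ in the remaining cases. There are two kinds of source term.

- Suppose $f=O(e^{-st})$ for all $s<\gamma$. Integrate $e^{\nu t}f$ from $\infty$ if $\operatorname{Re}\nu<\gamma$, and from $1$ otherwise. This gives a solution with the same decay.
- Suppose $f=c(t)t^je^{-s_it}$ with $c$ periodic. By Fourier series, $c(t)e^{(\nu-s_i)t}$ has a primitive of the same form if $\nu\neq s_i$. If $\nu=s_i$, it has a primitive that is periodic plus linear. Integration by parts then gives a solution $\sum_lc_l(t)t^le^{-s_it}$ with periodic $c_l$. Here $l\le j$ if $\nu\ne s_i$, and $l\le j+1$ if $\nu=s_i$.

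Altogether the power of $t$ rises at most once. Taking real parts, we obtain a particular solution $y_*$ such that $y_*Y$ is an element of $\mathcal P$ plus a term that is $O(e^{-st})$ for all $s<\gamma$. The difference $y-y_*$ solves the homogeneous equation and tends to zero. So it vanishes or is a multiple of $y_d$, and $y_dY\in\mathcal P$.

Summing over the components gives $P\in\mathcal P$ with $\psi-P=O(e^{-st})$ for all $s<\gamma$. All derivatives of $\psi-P$ are bounded, so $\psi-P\in\mathcal O_\gamma$. ∎

### Proof of Theorem 1

Write $J\psi=(\psi,D_i\psi,D_iD_j\psi)$. The difference of the two sides of (10) is a power series in $J\psi$ without constant term. Its coefficients are polynomials in $\theta,p,\kappa$. If $k<n/2$, they lie in $\mathcal C$. If $k\ge n/2$, insert the series for $p$ and $\kappa$ from Lemma 2. In either case, for large $t$, (10) takes the form
$$L\psi=\mathcal N(X,J\psi).$$
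Here $\mathcal N$ is a power series with coefficients in $\mathcal C$, uniformly convergent near $0$. Each of its monomials has degree at least two and contains a factor from $J\psi$.

Decrease $\delta$ so that $\mathcal O_\delta$ contains $\mathcal P$ and the components of $X$, as well as $\psi$. We claim that
$$\psi\in\mathcal P+\mathcal O_\gamma\quad\text{and}\quad L\psi\in\mathcal P'+\mathcal O_\gamma\qquad\text{for every }\gamma. \tag{16}$$
This holds for $\gamma=\delta$, by Lemma 6.

Suppose $\psi=P+E$ with $P\in\mathcal P$, $E\in\mathcal O_\gamma$ and $\gamma\ge\delta$. Truncate $\mathcal N$ at a degree so high that the remainder lies in $\mathcal O_{\gamma+\delta}$. Substitute $J\psi=JP+JE$ in the finitely many monomials that remain. Terms containing a factor from $JE$ lie in $\mathcal O_{\gamma+\delta}$, and all other terms lie in $\mathcal P'$ by (15). Thus $L\psi\in\mathcal P'+\mathcal O_{\gamma+\delta}$, and Lemma 8 gives $\psi\in\mathcal P+\mathcal O_{\gamma+\delta}$. This proves (16).

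*Proof of (3).* The function $e^{\rho t}\varepsilon$ is periodic or a power series in $X$. So by (15) and (16),
$$e^{\rho t}(w-\xi)=(e^{\rho t}\varepsilon)\psi\in\mathcal P+\mathcal O_\gamma\qquad\text{for every }\gamma .$$
In such a decomposition, the coefficient $c_{ij}\in\mathcal C$ of $t^je^{-s_it}$ is unique when $s_i<\gamma$, as one sees by letting $t\to\infty$ along $t_0+T\mathbb N$. Hence $c_{ij}$ does not depend on $\gamma$. Taking $\gamma>s_{m+1}$, the terms with $i>m$ and the remainder are $O(t^me^{-s_{m+1}t})$. This is (3).

*Proof of (a).* We have $c_{ij}\in\mathcal C$, and the dependence of $(\mu_i)$ was noted above. If $k\ge n/2$ or $\xi$ is constant, then $T$ was arbitrary. By uniqueness, the $c_{ij}$ then have period $T/N$ for every positive integer $N$, so they do not depend on $t$.

*Proof of (b).* By (16), $\psi-ce^{-s_1t}\in\mathcal O_{s_2}$ for some $c\in\mathcal C$. Also $L\psi\in\mathcal O_{s_2}$, because $\mathcal P'\subset\mathcal O_{s_2}$. So the periodic function $e^{s_1t}L(ce^{-s_1t})$ tends to zero and therefore vanishes. By Lemma 7, $ce^{-s_1t}=y_1Y$ for a spherical harmonic $Y$ of degree one.

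If $k<n/2$, we may take $\varepsilon y_1=e^{-t}(1+p)$. If $k\ge n/2$, then $y_1$ is a multiple of $e^{(\rho-1)t}$, and by Lemma 2 we may normalize it so that
$$\varepsilon y_1=e^{-t}(1+p)+O(e^{-(1+\omega)t}).$$
In that case $1+\omega\ge\mu_2$. Multiplying $\psi$ by $\varepsilon$ gives (b) in both cases.

*Proof of (c).* Here $\rho=0$ and
$$v-e^{-\frac{n-2}2\xi}=e^{-\frac{n-2}2\xi}\big(e^{-\frac{n-2}2(w-\xi)}-1\big).$$
The first factor is periodic, and $\mathcal P$ is closed under products. By Taylor's formula, the right-hand side lies in $\mathcal P+\mathcal O_\gamma$ for every $\gamma$. The expansion follows as in the proof of (3). ∎
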